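\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\I{\mathcal{I}}
\def\H{\mathcal{H}}
\def\LL{\mathcal{L}}
\def\ler{\preceq_r}

\begin{document}

\title{Kingman's model with random mutation probabilities:\\
a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Kingman's model follows the fitness distribution of an infinite population
under selection and mutation. Yuan proved that, when the mutation
probabilities are i.i.d., this distribution converges weakly to a random
equilibrium which depends on the initial population only through its largest
fitness value. We give a short, self-contained proof under the same
assumptions. It rests on a comparison of moment ratios, an expansion at the
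first mutation, and the ergodic theorem. Yuan's condensation criterion, an
ingredient of the original proof, is recovered afterwards as a consequence.
\end{abstract}

\noindent{\footnotesize\emph{AMS subject classifications.}
Primary 60F05; secondary 60G10, 92D15, 92D25.}

\section{Motivation and background}

Selection moves a population towards high fitness, while mutation tends to
undo the gain. Kingman \cite{K78} described this balance by a model in which
a mutant's fitness is drawn afresh from a fixed distribution. He proved
convergence to an equilibrium and showed that, when mutation is weak, a
positive proportion of the population can condense at the largest fitness
value. Dereich and M\"orters \cite{DM13} described how the condensate forms.
Other proofs of Kingman's theorem, for a constant mutation probability, were
given by Yuan \cite{Y17} and H\'enard \cite{H24}.

Yuan \cite{Y22} made the mutation probabilities i.i.d.\ and proved that the
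equilibrium, now random, is still globally stable. That proof first
establishes a condensation criterion and a uniqueness result for invariant
measures. It then treats four cases, according to the atoms of the initial
distribution and of the limit. The last two cases use a quantitative
comparison from \cite{Y17}, and the last also needs a truncation of the
initial distribution and continuity of the equilibrium under that truncation.
The sequel \cite{Y20} takes convergence as known and represents the
equilibrium by determinants.

The proof below needs none of these steps and treats all initial distributions
together. The dynamics is run backwards from two starting points: the mutant
distribution, and the Dirac mass at the largest fitness value. Either the two
limits agree, and then they squeeze every other sequence, or the weights in an
explicit expansion decay exponentially, and then dominated convergence applies.

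Several ingredients come from earlier work. Backward iteration is a standard
tool, see Diaconis and Freedman \cite{DF99}, and squeezing between two extreme
backward sequences is familiar from Propp and Wilson \cite{PW96}. For this
model, the monotone backward sequence started from a Dirac mass is from
\cite{Y22}, and the one started from the mutant distribution is from
\cite{Y20}. The unnormalised dynamics and the comparison of growth rates appear
in \cite{Y22} as intuition for the condensation criterion, credited there to
the referees. Our expansion is a renewal decomposition in the spirit of
\cite{K78}, and the order we use is the moments ratio order
\cite[Chapter 5]{SS07}. The contribution of this note is the two lemmas of
Section \ref{proofs} and the way they give convergence. No result of the cited
papers is assumed.

\section{Models}

\subsection{Kingman's model with time-varying mutation probabilities}

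Let $M_1^*$ be the set of probability measures on $[0,1]$ other than
$\delta_0$. For a finite measure $u$ on $[0,1]$ and an integer $p\geq0$, write
\[
m_p(u):=\int x^p\,u(dx),\qquad S_u:=\max\operatorname{supp}u,\qquad
u(y):=u(\{y\}),
\]
and let $x^pu$ denote the measure $x^pu(dx)$. All moments of a measure in
$M_1^*$ are positive.

Fix a mutant distribution $Q\in M_1^*$. One generation with mutation
probability $b\in[0,1)$ acts on $M_1^*$ by
\begin{equation}\label{T}
T_bu:=(1-b)\hat u+bQ,\qquad\text{where}\quad \hat u:=\frac{xu}{m_1(u)}.
\end{equation}
Given a sequence $(b_n)_{n\geq1}$ in $[0,1)$, the \emph{general model} is the
recursion $P_n=T_{b_n}P_{n-1}$. The largest fitness value is $h:=S_{P_0}$.
As in \cite{Y22}, the standing assumptions are $Q\neq\delta_0$ and $h\geq S_Q$.

\subsection{Kingman's model with random mutation probabilities}

In the \emph{random model}, $P_0$ is deterministic and
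\begin{equation}\label{forward}
P_n=T_{\beta_n}P_{n-1},\qquad n\geq1,
\end{equation}
where $\beta,\beta_1,\beta_2,\ldots$ are i.i.d.\ with an arbitrary law $\LL$ on
$[0,1)$. Weak convergence of random probability measures $\mu_n$ to $\mu$ means
that $\int f\,d\mu_n\to\int f\,d\mu$ in distribution for each continuous $f$.

\section{Main results}

\subsection{Weak convergence}

The second sentence of the following theorem is Theorem 2 of \cite{Y22}. The
first is the stronger statement that we prove.

\begin{theorem}\label{main}
For each $h\in[S_Q,1]$ there is a random probability measure $\I$, determined
by $(\beta_n)$, $Q$ and $h$, such that almost surely
\begin{equation}\label{quenched}
T_{\beta_1}T_{\beta_2}\cdots T_{\beta_n}u\longrightarrow\I
\quad\text{weakly, for every $u\in M_1^*$ with $S_u=h$.}
\end{equation}
Consequently, for every $P_0$ with $S_{P_0}=h$, the sequence \eqref{forward}
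converges weakly to $\I$, and the law of $\I$ depends only on $\LL$, $Q$ and $h$.
\end{theorem}

\subsection{Condensation criterion}

Following \cite{Y22}, \emph{condensation at $h$} means that $Q(h)=0$ and
$\I(h)>0$ a.s. Let $\I_Q$ be the limit in Theorem \ref{main} for $h=S_Q$, and put
\[
\lambda:=\ln h+\E[\ln(1-\beta)]-\E[\ln m_1(\I_Q)].
\]
We will see that $m_1(Q)\leq m_1(\I_Q)\leq1$, so $\lambda$ is well defined in
$[-\infty,\infty)$. The next result is the criterion of \cite[Theorem 3]{Y22}.
It plays no part in our proof of Theorem \ref{main}.

\begin{theorem}\label{criterion}
In the absence of condensation at $h$, we have $\I=\I_Q$ a.s. Moreover:
\begin{enumerate}
\item for $h=S_Q$, condensation at $h$ implies $\lambda\geq0$;
\item for $h>S_Q$, condensation at $h$ is equivalent to $\lambda>0$.
\end{enumerate}
\end{theorem}

Sections \ref{order} and \ref{backward} construct the two backward limits.
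Section \ref{expansion} gives the expansion and the dichotomy for its weights.
The theorems are proved in Sections \ref{proofmain} and \ref{proofcriterion}.

\section{Proofs}\label{proofs}

The change of variable $x\mapsto x/h$ commutes with \eqref{T} and leaves
$\lambda$ unchanged. \emph{We therefore take $h=1$.} We will use repeatedly
that probability measures on $[0,1]$ are determined by their moments, and
converge weakly if and only if each of their moments converges.

\subsection{Relations between measures}\label{order}

For $u\in M_1^*$, the Cauchy--Schwarz inequality shows that
\begin{equation}\label{cs}
m_{p+1}(u)/m_p(u)\quad\text{is nondecreasing in }p\geq0.
\end{equation}
For $u,v\in M_1^*$, write $u\ler v$ if $m_p(v)/m_p(u)$ is nondecreasing in
$p\geq0$. This relation is transitive. It implies $m_p(u)\leq m_p(v)$ for all
$p$, because the ratio starts at $1$. Also, $u\ler\delta_1$ for every $u$.

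\begin{lemma}\label{mono}
Let $b\in[0,1)$. If $u\ler v$ and $Q\ler v$, then $T_bu\ler T_bv$ and
$Q\ler T_bv$.
\end{lemma}

\begin{proof}
Since $m_p(\hat u)=m_{p+1}(u)/m_1(u)$, we have $\hat u\ler\hat v$. By
\eqref{cs} we have $v\ler\hat v$, and hence $Q\ler\hat v$. Now
\[
1-\frac{m_p(T_bu)}{m_p(T_bv)}
=\left(1-\frac{m_p(\hat u)}{m_p(\hat v)}\right)
\frac{1-b}{1-b+b\,m_p(Q)/m_p(\hat v)}
\]
is a product of two nonnegative nondecreasing sequences, so $T_bu\ler T_bv$.
Finally, $m_p(T_bv)/m_p(Q)=b+(1-b)\,m_p(\hat v)/m_p(Q)$ is nondecreasing.
\end{proof}

\subsection{Two backward sequences}\label{backward}

Fix a sequence $(b_n)$ in $[0,1)$ and put $\Phi_n:=T_{b_1}\cdots T_{b_n}$, with
$\Phi_0$ the identity. By iteration of Lemma \ref{mono}, $u\ler v$ and
$Q\ler v$ imply $\Phi_nu\ler\Phi_nv$. The lemma also gives
$Q\ler T_{b_{n+1}}Q$. Using the pairs $(Q,T_{b_{n+1}}Q)$ and $(u,\delta_1)$, we
obtain
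\[
\Phi_nQ\ler\Phi_{n+1}Q,\qquad \Phi_nu\ler\Phi_n\delta_1\quad(u\in M_1^*).
\]
The choice $u=T_{b_{n+1}}\delta_1$ gives $\Phi_{n+1}\delta_1\ler\Phi_n\delta_1$.
So $\Phi_nQ$ and $\Phi_n\delta_1$ have monotone moments and converge weakly.
Call the limits $\H$ and $\I$. For all $p\geq0$ and $u\in M_1^*$,
\begin{equation}\label{squeeze}
\begin{gathered}
m_p(Q)\leq m_p(\Phi_nQ)\uparrow m_p(\H)\leq m_p(\I),\\
m_p(\Phi_nu)\leq m_p(\Phi_n\delta_1)\downarrow m_p(\I).
\end{gathered}
\end{equation}
Both limits are measurable functions of $(b_n)$, being pointwise limits of
continuous ones. Let $\H_j$ and $\I_j$ be the limits for the shifted sequence
$(b_{j+1},b_{j+2},\ldots)$. As $T_{b_1}$ is weakly continuous on $M_1^*$,
\begin{equation}\label{shift}
\H=T_{b_1}\H_1,\qquad \I=T_{b_1}\I_1.
\end{equation}

\subsection{Expansion at the first mutation}\label{expansion}

\subsubsection{The general model.}

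Define a linear map on finite measures by $L_bu:=xu+\frac{b}{1-b}m_1(u)Q$. For
$u\in M_1^*$ we have $L_bu=\frac{m_1(u)}{1-b}T_bu$, and therefore
\begin{equation}\label{Z}
L_{b_1}\cdots L_{b_n}u=Z_n(u)\,\Phi_nu,\qquad
Z_n(u):=\prod_{j=1}^n\frac{m_1(T_{b_{j+1}}\cdots T_{b_n}u)}{1-b_j}.
\end{equation}
Here an empty product is $1$ and an empty composition is the identity. Set
\[
a_k:=\frac{b_k}{1-b_k}Z_{k-1}(Q),\qquad A_n:=1+a_1+\cdots+a_n.
\]
By linearity,
$L_{b_1}\cdots L_{b_n}u=L_{b_1}\cdots L_{b_{n-1}}(xu)+a_nm_1(u)\Phi_{n-1}Q$.
Repeating this step with $xu$, $x^2u$, and so on, we find
\begin{equation}\label{expand}
Z_n(u)\,\Phi_nu=x^nu+\sum_{k=1}^na_k\,m_{n+1-k}(u)\,\Phi_{k-1}Q.
\end{equation}
The $k$th term collects the lineages whose first mutation happens at the step
$T_{b_k}$. The starting measure enters it only through the factor
$m_{n+1-k}(u)$.

Taking total masses in \eqref{expand} with $u=\delta_1$ gives
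$Z_n(\delta_1)=A_n$. We now bound each factor of \eqref{Z} by applying
\eqref{squeeze} to the shifted sequences. Together with
$b_n\leq1\leq m_1(\H_n)/m_1(Q)$, this yields
\begin{equation}\label{bounds}
a_n\leq\frac1{m_1(Q)}\prod_{j=1}^n\frac{m_1(\H_j)}{1-b_j},\qquad
A_n\geq\prod_{j=1}^n\frac{m_1(\I_j)}{1-b_j}.
\end{equation}

\subsubsection{The random model.}

From now on $b_n=\beta_n$. The sequence $(\beta_j,\H_j,\I_j)_{j\geq1}$ is
obtained by applying a fixed measurable function to the shifts of an i.i.d.\
sequence, so it is stationary and ergodic. By \eqref{squeeze},
\[
\rho:=\E\left[\ln\frac{m_1(\H)}{m_1(\I)}\right]\in[\ln m_1(Q),0].
\]

\begin{lemma}\label{dichotomy}
If $\rho=0$, then $\H=\I$ a.s. If $\rho<0$, then
$\limsup_n a_n^{1/n}<1$ a.s.
\end{lemma}

\begin{proof}
Let $\rho=0$. Since $m_1(\H)\leq m_1(\I)$, the two means are equal a.s., and so
are those of $\H_1$ and $\I_1$. Then \eqref{shift} gives
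\[
m_p(\I)-m_p(\H)=\frac{1-\beta_1}{m_1(\I_1)}
\bigl(m_{p+1}(\I_1)-m_{p+1}(\H_1)\bigr)\quad\text{a.s.}
\]
As $\beta_1<1$ and $(\H_1,\I_1)$ has the law of $(\H,\I)$, induction on $p$
shows that all moments of $\H$ and $\I$ agree a.s.

Let $\rho<0$. Divide the first inequality of \eqref{bounds} by the second. The
factors $1-\beta_j$ cancel, and Birkhoff's ergodic theorem gives
\[
\limsup_{n\to\infty}\,(a_n/A_n)^{1/n}\leq e^\rho<1\quad\text{a.s.}
\]
In particular $\sum_na_n/A_n<\infty$, so $1/A_n=\prod_{k=1}^n(1-a_k/A_k)$ has a
positive limit. Thus $(A_n)$ is bounded, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Fix a realisation of $(\beta_n)$ for which the conclusion of Lemma
\ref{dichotomy} holds. Take any $u\in M_1^*$ with $S_u=1$ and any $p\geq1$. We
show that $m_p(\Phi_nu)\to m_p(\I)$.

Put $r_k:=m_p(\Phi_{k-1}Q)$ and $c_{n,k}:=m_{n+1-k}(u)/m_n(u)$. Dividing the
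$p$th moment of \eqref{expand} by its total mass, we get
\begin{equation}\label{quotient}
m_p(\Phi_nu)=\frac{m_{n+p}(u)/m_n(u)+\sum_{k=1}^na_kc_{n,k}r_k}
{1+\sum_{k=1}^na_kc_{n,k}}.
\end{equation}
The ratios in \eqref{cs} increase to $\lim_nm_n(u)^{1/n}=S_u=1$. Hence
$m_{n+p}(u)/m_n(u)\to1$, and $c_{n,k}\to1$ for each fixed $k$. By \eqref{cs}
again, $c_{n,k}\leq1/m_{k-1}(u)$ for all $n\geq k$.

\noindent{\bf Case 1. $\rho<0$.}
The $a_k$ decay exponentially and $m_{k-1}(u)^{1/k}\to1$, so
$\sum_ka_k/m_{k-1}(u)<\infty$. By dominated convergence, \eqref{quotient} tends to
\[
\frac{1+\sum_{k\geq1}a_kr_k}{1+\sum_{k\geq1}a_k}.
\]
This number does not depend on $u$. The choice $u=\delta_1$ identifies it as
$m_p(\I)$.

\noindent{\bf Case 2. $\rho=0$.}
Now $\H=\I$, so \eqref{squeeze} gives $r_k\uparrow m_p(\I)$ and
$\limsup_nm_p(\Phi_nu)\leq m_p(\I)$. For the lower bound, fix $K$. When $n>K$,
the quotient \eqref{quotient} is a weighted average of $r_{K+1},\ldots,r_n$ and
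of the same quotient with both sums stopped at $K$. As $n\to\infty$, the stopped
quotient tends to
\[
\frac{1+\sum_{k=1}^Ka_kr_k}{A_K}=m_p(\Phi_K\delta_1)\geq m_p(\I)\geq r_{K+1}.
\]
Therefore $\liminf_nm_p(\Phi_nu)\geq r_{K+1}$, and we let $K\to\infty$.

This proves \eqref{quenched}. Finally, $(\beta_n,\ldots,\beta_1)$ has the law of
$(\beta_1,\ldots,\beta_n)$, so $P_n=T_{\beta_n}\cdots T_{\beta_1}P_0$ has the
law of $\Phi_nP_0$. Hence $(P_n)$ converges weakly to $\I$, which was
constructed without reference to $P_0$. \qed

\begin{remark}
The proof of \eqref{quenched} uses only stationarity and ergodicity. If
$(\beta_n)_{n\in\mathbb Z}$ is any stationary ergodic sequence in $[0,1)$, then
$P_n$ has the law of $T_{\beta_0}T_{\beta_{-1}}\cdots T_{\beta_{1-n}}P_0$.
Applying \eqref{quenched} to the reversed sequence shows that $(P_n)$ still
converges weakly, to a limit whose law depends on $P_0$ only through $h$.
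\end{remark}

\subsection{Proof of Theorem \ref{criterion}}\label{proofcriterion}

Theorem \ref{main}, with $S_Q$ in place of $h$ and with $u=Q$, shows that
$\I_Q=\H$ a.s. In particular $m_1(Q)\leq m_1(\I_Q)\leq1$, and
$\lambda=\E[\ln(1-\beta)]-\E[\ln m_1(\H)]$. If $Q(1)>0$, then $h=S_Q$, there is
no condensation, and nothing remains to be proved. So assume $Q(1)=0$.

No $\Phi_kQ$ has an atom at $1$, so \eqref{expand} gives
$(\Phi_n\delta_1)(1)=1/A_n$. Write $A_\infty:=\lim_nA_n$. Exchanging two infima
and using \eqref{squeeze},
\[
\I(1)=\inf_p\inf_nm_p(\Phi_n\delta_1)=\inf_n\,(\Phi_n\delta_1)(1)=1/A_\infty.
\]
By \eqref{shift}, $\I(1)=(1-\beta_1)\I_1(1)/m_1(\I_1)$. The event $\{\I(1)>0\}$
is thus shift invariant and has probability $0$ or $1$. So $A_\infty<\infty$
a.s.\ if there is condensation, and $A_\infty=\infty$ a.s.\ if there is none. In
the latter case Lemma \ref{dichotomy} forces $\rho=0$, and then $\I=\H=\I_Q$ a.s.

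If $\lambda>0$, the first inequality of \eqref{bounds} and the ergodic theorem
give $\limsup_na_n^{1/n}\leq e^{-\lambda}<1$ a.s., so there is condensation.

Conversely, suppose there is condensation, so that $(A_n)$ is a.s.\ bounded. The
stationary ergodic sequence $\ln\bigl(m_1(\I_j)/(1-\beta_j)\bigr)$ is bounded
below, and its mean is $-\lambda-\rho\in(-\infty,\infty]$. The second inequality
of \eqref{bounds} and the ergodic theorem show that this mean is at most $0$.
Hence $\lambda\geq-\rho\geq0$. If moreover $S_Q<1$, then $\H(1)=0<\I(1)$ a.s.,
because $\H$ is supported on $[0,S_Q]$. Lemma \ref{dichotomy} then gives
$\rho<0$, and so $\lambda>0$. \qed

\begin{thebibliography}{9}

\bibitem{DM13} Dereich, S. and M\"orters, P. (2013). Emergence of condensation
in Kingman's model of selection and mutation. \emph{Acta Appl. Math.}
{\bf 127,} 17--26.

\bibitem{DF99} Diaconis, P. and Freedman, D. (1999). Iterated random functions.
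\emph{SIAM Rev.} {\bf 41,} 45--76.

\bibitem{H24} H\'enard, O. (2024). Another path to Kingman model for the balance
between mutation and selection. Preprint, Universit\'e Paris-Saclay.

\bibitem{K78} Kingman, J. F. C. (1978). A simple model for the balance between
selection and mutation. \emph{J. Appl. Probab.} {\bf 15,} 1--12.

\bibitem{PW96} Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled
Markov chains and applications to statistical mechanics. \emph{Random Structures
Algorithms} {\bf 9,} 223--252.

\bibitem{SS07} Shaked, M. and Shanthikumar, J. G. (2007). \emph{Stochastic
Orders}. Springer, New York.

\bibitem{Y17} Yuan, L. (2017). A generalization of Kingman's model of selection
and mutation and the Lenski experiment. \emph{Math. Biosci.} {\bf 285,} 61--67.

\bibitem{Y20} Yuan, L. (2020). Kingman's model with random mutation
probabilities: convergence and condensation II. \emph{J. Stat. Phys.} {\bf 181,}
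870--896. arXiv:2001.07878.

\bibitem{Y22} Yuan, L. (2022). Kingman's model with random mutation
probabilities: convergence and condensation I. \emph{Adv. Appl. Probab.}
{\bf 54,} 311--335. arXiv:2001.07033.

\end{thebibliography}

\end{document}
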